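\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{THM}{Theorem}[section]
\newtheorem{COR}[THM]{Corollary}
\newtheorem{EXA}[THM]{Example}
\newtheorem{REM}[THM]{Remark}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PRP}[THM]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rt}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sg}{\mathsf{g}}

\title{Monotonicity and positivity of the speed of\\
once-reinforced biased random walk on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A once-reinforced biased random walk on a rooted tree gives weight $1$ to the
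parent of its position, weight $u_0$ to each unvisited child and weight $u_1$ to
each visited child. We prove that on the $d$-ary tree, for every $d\ge2$, its
speed is strictly increasing in $u_0$ and in $u_1$ throughout the transient
regime. This was conjectured by Collevecchio, Holmes and Kious. In particular,
the speed of the classical once-reinforced walk on a regular tree is strictly
decreasing in the reinforcement. We also complete the phase diagram on
Galton--Watson trees: the critical walk is recurrent, and we determine exactly
when the speed is positive, for all weights and with leaves allowed.
\end{abstract}

\section{Introduction}

Once-reinforced random walk was introduced by Davis \cite{Dav}; see \cite{EK} for
recent progress on $\mathbb Z^d$. On regular trees, Durrett, Kesten and Limic
\cite{DKL} proved that it has positive speed, and bounds on the speed are given
in \cite{DKL,CS}. Collevecchio, Holmes and Kious \cite{CHK} added a bias and
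found a phase transition between recurrence and transience on Galton--Watson
trees. Their criterion, extended to general trees in \cite{CKS}, leaves out the
critical case. They proved positivity of the speed when the tree has no leaves
and the interaction is attractive. They also conjectured that on regular trees
the speed is monotone in both parameters of the model, and proved monotonicity in
the reinforcement when the bias is large and the reinforcement is small.

Our first result, Theorem \ref{thm:speed}, settles the critical case and gives a
necessary and sufficient condition for positive speed. Our second and principal
result, Theorem \ref{thm:mono}, proves the monotonicity conjecture.

The monotonicity proof in \cite{CHK} adapts a coupling of Ben Arous, Fribergh and
Sidoravicius \cite{BAFS}, which needs a strong drift. We instead write the mean
hitting time of level $n$ in terms of a one-dimensional recursion for local
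times, and differentiate the recursion. For an attractive interaction the
densities involved are log-concave, and the sign of the derivative follows from
total positivity. For a repulsive interaction they are mixtures of exponentials,
and we estimate their Laplace transforms.

The branching structure of local times is a Ray--Knight type idea, used for
excited walks on trees by Basdevant and Singh \cite{BS}. (Their simulations
suggest that the speed of that model is not monotone.) Recursions for escape
probabilities have been differentiated in \cite{SWX,Sch} to study the speed of
the Markovian biased walk on Galton--Watson trees. Those papers rest on
A\"id\'ekon's formula for the speed \cite{Aid}, which does not apply to
reinforced walks.

\subsection{The model}

Consider a locally finite tree with root $\rt$, to which a parent $\rt^{-1}$ is
added. Write $|\nu|$ for the level of a vertex $\nu$, with $|\rt|=0$ and
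$|\rt^{-1}|=-1$. Fix $u_0,u_1>0$. The walk $(X_n)$ starts at $\rt$. From
$\nu\ne\rt^{-1}$ it moves to a neighbour chosen with probability proportional to
its weight, which is $1$ for the parent, $u_1$ for a child that has been visited,
and $u_0$ for any other child. From $\rt^{-1}$ it moves to $\rt$. It is
\emph{recurrent} if it visits $\rt$ infinitely often, and \emph{transient}
otherwise.

\begin{EXA}\label{exa}
Let $\alpha>0$ be a bias and $\beta$ a reinforcement parameter. Multiplicative
once-reinforcement is the case $u_0=\alpha/(1+\beta)$, $u_1=\alpha$, where
$\beta>-1$. Additive once-reinforcement is the case $u_0=\alpha/(1+\beta)$,
$u_1=(\alpha+\beta)/(1+\beta)$, where $\beta>-\min(\alpha,1)$. For $\alpha=1$
both are the classical once-reinforced walk.
\end{EXA}

Let the tree be a Galton--Watson tree with offspring generating function $\sg$,
mean $d\in(1,\infty)$ and extinction probability $q$. Let $\cS$ be the event of
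survival and $\P$ the annealed law.

\begin{THM}\label{thm:speed}
For all $u_0,u_1>0$ the following hold $\P$-almost surely on $\cS$.
\begin{itemize}
\item[$(1)$] The walk is transient if $(d-1)u_0+u_1>1$, and recurrent if
$(d-1)u_0+u_1\le1$.
\item[$(2)$] In the transient case $|X_n|/n$ converges to a constant $v$, and
$v>0$ if and only if $q=0$ or $u_1\sg'(q)<1$.
\end{itemize}
\end{THM}

\begin{REM}
Theorem 1.4 of \cite{CHK} gives $(1)$ when $(d-1)u_0+u_1\ne1$, and gives $v>0$
when $q=0$ and $u_0\le u_1$. We use its transience statement without reproving
it. For $u_0=u_1$, part $(2)$ is due to Lyons, Pemantle and Peres \cite{LPP}.
\end{REM}

On the $d$-ary tree, where every vertex other than $\rt^{-1}$ has $d$ children,
write $v(u_0,u_1)$ for the speed, with $v=0$ in the recurrent regime. The next
theorem is Conjecture 1.11 of \cite{CHK}, where the case $d=1$ is noted to be
elementary.

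\begin{THM}\label{thm:mono}
For every integer $d\ge2$, the speed $v(u_0,u_1)$ is nondecreasing in each
variable, and it is strictly increasing in each variable on the region
$(d-1)u_0+u_1>1$.
\end{THM}

Substituting the weights of Example \ref{exa} gives the following.

\begin{COR}\label{cor}
Let $d\ge2$. For multiplicative once-reinforcement with any $\alpha>0$, and for
additive once-reinforcement with any $\alpha\ge1$, the speed on the $d$-ary tree
is strictly decreasing in $\beta$ on the whole range where the walk is transient.
\end{COR}

\begin{REM}
Theorem 1.12 of \cite{CHK} is the multiplicative case for $\alpha d\ge150$ and
$\beta$ in some interval $[0,\beta_0(\alpha,d)]$; an improvement to
$\alpha d\ge22$ is outlined there. Our theorem does not decide the additive case
with $\alpha<1$, where $u_0$ and $u_1$ move in opposite directions as $\beta$
grows.
\end{REM}

Theorem \ref{thm:speed} is proved in Section \ref{sec:speed} and Theorem
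\ref{thm:mono} in Section \ref{sec:mono}. From now on we write
\[
a=u_0,\qquad b=u_1 .
\]

\section{Proof of Theorem \ref{thm:speed}}\label{sec:speed}

\subsection{Clocks and local times}

We use Rubin's construction \cite{Dav}. Independently for each
$\nu\ne\rt^{-1}$, take a Poisson process $\Pi_\nu$ of rate $1$ and an independent
sequence $\sigma_\nu(0)<\sigma_\nu(1)<\cdots$. Here $\sigma_\nu(0)$ is
exponential of rate $a$ and the later gaps are independent exponentials of rate
$b$. The walk runs in continuous time. It jumps from $\nu$ to the parent when its
local time at $\nu$ reaches a point of $\Pi_\nu$, and to a child $\mu$ when that
local time reaches some $\sigma_\mu(i)$. It spends no time at $\rt^{-1}$. The
jump chain is $(X_n)$.

Put $\eta_\nu(s)=\sigma_\nu(\Pi_\nu(s))$. Counting excursions shows that, for
$\nu\ne\rt$,
\begin{equation}\label{flow}
\begin{gathered}
\text{if the walk is in the subtree of $\nu$ and its local time at $\nu$ is $s$,}\\
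\text{then its local time at the parent of $\nu$ is $\eta_\nu(s)$.}
\end{gathered}
\end{equation}
A generic copy $\eta$ of this process has $\E\eta(s)=1/a+s/b$ and
\begin{equation}\label{laplace}
\E e^{-\lambda\eta(s)}=\frac a{a+\lambda}\exp\Big(-\frac{s\lambda}{b+\lambda}\Big).
\end{equation}

The clocks in the subtree of $\nu$ define a walk on that subtree, with $\nu$ as
root. As in \cite{CS,CHK} we call it the \emph{extension} at $\nu$. The visits of
the original walk to the subtree form an initial part of it. Let $\theta_\nu$ be
the total local time of the extension at $\nu$, and let $\theta=\theta_\rt$. By
\eqref{flow},
\begin{equation}\label{rde}
\theta_\nu=\min\{\eta_\mu(\theta_\mu):\mu\text{ is a child of }\nu\},
\end{equation}
where $\eta_\mu(\infty)=\min\varnothing=\infty$. In particular $\theta_\nu$ is
independent of $(\Pi_\nu,\sigma_\nu)$.

\subsection{Proof of recurrence}

Suppose that $(d-1)a+b\le1$. Put $\lambda=1-b>0$ and $M=\E e^{-\lambda\theta}$.
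By \eqref{rde} and \eqref{laplace}, with $\mu$ ranging over the children of $\rt$,
\[
M=\E\max_\mu e^{-\lambda\eta_\mu(\theta_\mu)}
\le\E\sum_\mu e^{-\lambda\eta_\mu(\theta_\mu)}=\frac{da}{a+1-b}\,M\le M .
\]
If $M>0$ the first inequality is strict, because the root has two or more
children with positive probability. So $\theta=\infty$ almost surely, and the
walk is recurrent. Together with \cite[Theorem 1.4(1)]{CHK}, this proves Theorem
\ref{thm:speed}(1).

\subsection{The speed in the transient regime}

Assume now that $(d-1)a+b>1$, so that $\theta<\infty$ on $\cS$. Let $T_n$ be the
number of steps needed to reach level $n$. Let $B(t)$ be the number of backward
steps (steps to a parent) among the first $t$ steps. Put
\[
p=\P(T_{-1}=\infty)=\E e^{-\theta}>0,\qquad \kappa=\sg'(q)<1 .
\]

\subsubsection{Existence of the speed}

This is the standard regeneration argument of \cite{LPP,CHK}. Call $n$ a
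regeneration level if $T_n<\infty$ and the walk never goes below level $n$ after
$T_n$. At time $T_n$ the current subtree and its extension are unexplored, so
this has conditional probability $p$. Hence on $\cS$ there are infinitely many
regeneration levels. They cut the walk, after an initial part, into i.i.d.\
pieces, distributed as the first piece under $\P(\cdot\mid T_{-1}=\infty)$. Each
level regenerates with probability at least $(1-q)p$, so by the renewal theorem a
piece has finite mean height. Therefore $|X_n|/n\to v$ and $T_n/n\to1/v$ on
$\cS$, where $v$ is a constant which is positive exactly when a piece has finite
mean duration. Since $T_n=n+2B(T_n)$,
\begin{equation}\label{L}
\frac{B(T_n)}n\longrightarrow L:=\frac{1-v}{2v}\in[0,\infty]
\quad\text{almost surely on }\cS .
\end{equation}

We need two estimates. The first is a form of an argument in \cite{CS,CHK}.

\begin{LEM}\label{lem:wald}
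Let $S_\nu\ge0$ be a fixed function of the subtree and the extension at $\nu$.
The sum of $S_\nu$ over the visited vertices of level $j$ is stochastically
dominated by a variable of mean $\E[S_\rt]/p$ whose law does not depend on $j$.
\end{LEM}

\begin{proof}
List these vertices in order of discovery. Their subtrees and extensions,
followed by independent copies, form an i.i.d.\ sequence. The list ends at the
latest with the first extension that never leaves its subtree. Apply Wald's
identity.
\end{proof}

\begin{LEM}\label{lem:mean}
If $\kappa<b$ then $\E[\theta\mid\cS]<\infty$.
\end{LEM}

\begin{proof}
Let $F(t)=\P(\theta>t\mid\cS)$ and $G(t)=\P(\eta(\theta)>t\mid\cS)$. Both tend to
$0$, and \eqref{rde} gives $(1-q)F=\sg(q+(1-q)G)-q$. Choose
$\kappa<\kappa'<b'<\min(b,1)$. For large $t$,
\[
F(t)\le\kappa'G(t)\le\kappa'F(b't)+\P(\eta(b't)>t).
\]
The last term decays exponentially. Thus
$\int_0^tF\le C+(\kappa'/b')\int_0^tF$ with $C$ independent of $t$, and $F$ is
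integrable.
\end{proof}

\subsubsection{Positive speed: the case $b\ge1$}

Suppose that $q=0$ or $b\kappa<1$. If the subtree of $\nu$ is infinite, let
$S_\nu$ count the backward steps that the extension at $\nu$ makes from $\nu$, or
from a vertex in the subtree of a child of $\nu$ whose subtree is finite.
Otherwise let $S_\nu=0$. On $\cS$, every backward step before $T_n$ is counted by
$S_\nu$ for some visited $\nu$ with $0\le|\nu|<n$. By Lemma \ref{lem:wald} and
Fatou's lemma, $L<\infty$ provided $\E S_\rt<\infty$.

Condition on the tree and on $\theta$, which does not involve the clocks of the
finite subtrees. The mean number of backward steps from $\rt$ is $\theta$. A
vertex with a finite subtree, whose parent has total local time $t$, is entered
at most $1+bt$ times on average. Each entry contributes one backward step from it
and a local time of mean $1$. So a vertex of level $j$ that is counted in $S_\rt$
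contributes at most $b^j(\theta+j)$ on average. A Galton--Watson tree conditioned
to be finite has on average $\kappa^i$ vertices at level $i$. If $Z$ is the
number of children of $\rt$, we obtain
\[
\E S_\rt\le\E[\theta;\cS]+\mathbf 1_{\{q>0\}}\sum_{j\ge1}\kappa^{j-1}b^j\,
\E[Z(\theta+j);\cS].
\]
Keeping in \eqref{rde} only the first child with an infinite subtree gives
$\E[Z\theta;\cS]\le d\,\E[\eta(\theta)\mid\cS]$. Since $\kappa<1\le b$, Lemma
\ref{lem:mean} shows that $\E S_\rt<\infty$.

\subsubsection{Positive speed: the case $b<1$}

Here the argument of \cite[Section 2.4.4]{CHK} needs neither $q=0$ nor $a\le b$.
Suppose the walk has just stepped from $\nu$ to its parent, and let
$X_n\wedge\nu$ be the last common ancestor of $X_n$ and $\nu$. Then
$b^{-|X_n\wedge\nu|}$ is a positive martingale until $\nu$ or $\rt^{-1}$ is hit.
So the walk returns to $\nu$ before hitting $\rt^{-1}$ with probability at most
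$b$. By Lemma \ref{lem:wald}, at most $1/p$ vertices per level are visited on
average. Hence $\E[B(T_n);T_{-1}=\infty]\le n/(p(1-b))$, and $L<\infty$ by
Fatou's lemma.

\subsubsection{Zero speed}

Suppose that $q>0$ and $b\kappa\ge1$, so that $b>1$. Run the walk until $T_{-1}$
on a tree conditioned to be finite. Its local time $t$ at the root is exponential
of rate $1$. A vertex whose parent has local time $s$ is entered at least
$b(s-1/a)$ times on average. By induction, given $t$, a vertex of level $j\ge1$
is entered at least $b^j(t-t_0)^+$ times on average, where $t_0=b/(a(b-1))$. So
the excursion has mean duration at least $e^{-t_0}\sum_{j\ge1}(b\kappa)^j=\infty$.

On the original tree, consider the following event. The first step leads to a
child with a finite subtree; on returning, the walk moves at once to another
child, and it never comes back to $\rt$. This event has positive probability and
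implies $T_{-1}=\infty$. Conditionally on it, the first piece of the walk
contains an excursion with the law just considered. So a piece has infinite mean
duration, and $v=0$. This completes the proof of Theorem \ref{thm:speed}.\qed

\section{Monotonicity of the speed}\label{sec:mono}

From now on the tree is $d$-ary with $d\ge2$. Section \ref{sec:general} reduces
Theorem \ref{thm:mono} to two propositions and sets up the recursion. The
propositions are proved in Sections \ref{sec:attr} and \ref{sec:rep}.

\subsection{General statements}\label{sec:general}

Define
\[
W_n=\E[B(T_n)],\qquad
\overline W_n=\frac{\E[B(T_n\wedge T_{-1})]}{\P(T_n<T_{-1})}.
\]

\begin{LEM}\label{lem:limit}
In the transient regime $0<L<\infty$, and both $W_n/n$ and $\overline W_n/n$
converge to $L$.
\end{LEM}

\begin{proof}
Each step from a vertex other than $\rt^{-1}$ is backward with probability
bounded below, so $L>0$. Here $\kappa=0$. Apply Lemmas \ref{lem:wald} and
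\ref{lem:mean} with $S_\nu=\Pi_\nu(\theta_\nu)$. They show that the total numbers
of backward steps from the individual levels are uniformly integrable. Hence so
is $B(T_n)/n$. Now use \eqref{L}, noting that
$B(T_n\wedge T_{-1})/n\to L\mathbf 1_{\{T_{-1}=\infty\}}$.
\end{proof}

Below, $c$ and $C$ denote positive constants that do not depend on $n$ or $j$,
and are uniform for $(a,b)$ in compact subsets of the transient region.

\begin{PRP}\label{prp:attr}
If $a\le b$ then $\partial_a(aW_n)\le0$ and $\partial_bW_n\le0$ for all $n\ge1$.
If moreover the walk is transient, then $\partial_bW_n\le-c(n-1)$.
\end{PRP}

\begin{PRP}\label{prp:rep}
If $a\ge b$ and the walk is transient, then $\partial_a\overline W_n\le C-cn$ and
$\partial_b\overline W_n\le C-cn$ for all $n\ge1$.
\end{PRP}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
Take a horizontal or vertical segment in the transient region, and cut it at the
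diagonal $a=b$ if necessary. On each part, integrate the relevant inequality,
divide by $n$ and apply Lemma \ref{lem:limit}. We find that $L$ is strictly
decreasing along the segment. (In the $a$ direction with $a\le b$, this is
because $aL$ is positive and nonincreasing.) So $v=1/(1+2L)$ is strictly
increasing. Finally, the transient region is an increasing set, and $v=0$
outside it.
\end{proof}

\subsubsection{A recursion for $W_n$ and $\overline W_n$}

Let $\pi_i(s)=e^{-s}s^i/i!$ and let $\gamma_i$ be the density of $\sigma_\nu(i)$.
For $l\ge0$ define kernels on $[0,\infty)$ by
\[
k_l(s,t)=b^{-l}\sum_{i\ge0}\pi_i(s)\gamma_{i+l}(t),\qquad k=k_0 .
\]
Thus $k(s,\cdot)$ is the density of $\eta(s)$. We write
$k\phi(s)=\int k(s,t)\phi(t)\,dt$ and $\phi k(t)=\int\phi(s)k(s,t)\,ds$, and use
the latter notation also for measures. Inside a product of kernels, a function
acts by multiplication. Since $\gamma_{i+1}'=b(\gamma_i-\gamma_{i+1})$ and
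$\gamma_{i+1}(0)=0$,
\begin{equation}\label{inter}
(k_l\phi)'=k_{l+1}\phi',\qquad \partial_s\P(\eta(s)>t)=k_1(s,t),\qquad
\partial_sk_1=bk_2-k_1 .
\end{equation}
Starting from $f_0=\delta_0$ and $F_0=w_0=0$, define for $j\ge1$
\begin{equation}\label{rec}
\begin{gathered}
g_j=f_{j-1}k,\qquad G_j(t)=\int_t^\infty g_j,\qquad F_j=G_j^d,\qquad
V_j=dG_j^{d-1},\\
f_j=-F_j'=(f_{j-1}k)V_j,\qquad w_j=F_j+(w_{j-1}k)V_j .
\end{gathered}
\end{equation}
For fixed $j\ge1$ these functions are smooth in $t$ and in the parameters, and
they and their derivatives decay exponentially in $t$, locally uniformly in the
parameters. This justifies the differentiations under the integral sign below.

\begin{LEM}\label{lem:rec}
We have $W_n=\int w_n$, $\ \P(T_n<T_{-1})=\int f_ne^{-t}\,dt$ and
$\overline W_n=\int w_ne^{-t}\,dt\big/\int f_ne^{-t}\,dt$.
\end{LEM}

\begin{proof}
Let $\theta^n_\nu$ be the local time at $\nu$ when the extension at $\nu$ first
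reaches level $n$. These variables vanish on level $n$ and satisfy \eqref{rde}
on the levels before it. So if $|\nu|=n-j$, then $\theta_\nu^n$ has law $f_j$,
and $\eta_\mu(\theta^n_\mu)$ has tail $G_j$ for each child $\mu$ of $\nu$. The
event $T_n<T_{-1}$ is $\Pi_\rt(\theta^n_\rt)=0$, which gives the second formula.

Let $j\ge1$, and let $\nu=\nu_j,\nu_{j+1},\dots,\nu_n=\rt$ be the path from $\nu$
to the root. Put $t_j=s$ and $t_{l+1}=\eta_{\nu_l}(t_l)$. By \eqref{flow}, the
local time at $\nu$ exceeds $s$ before level $n$ is reached if and only if
\begin{itemize}
\item $\theta^n_\nu>s$, and
\item for each $l>j$, the $d-1$ children $\mu\ne\nu_{l-1}$ of $\nu_l$ satisfy
$\eta_\mu(\theta^n_\mu)>t_l$.
\end{itemize}
Summed over the $d^{n-j}$ choices of $\nu$, the probability of this event is
$F_j(s)\,(kV_{j+1}\cdots kV_n1)(s)$. Integrating over $s$ and summing over $j$
shows that $\int w_n$ is the mean continuous time needed to reach level $n$.
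Backward jumps occur at rate $1$, so this equals $W_n$. Stopping at $T_{-1}$ adds
the condition $\Pi_\rt(t_n)=0$, which replaces the function $1$ by $e^{-t}$.
\end{proof}

The process $\eta$ is increasing in $s$ and stochastically decreasing in $a$ and
$b$. Hence $F_j$ and $V_j$ are nonincreasing in $a$ and $b$, and $F_j$ is
nondecreasing in $j$. In particular $p=\lim_n\int f_ne^{-t}\,dt$ is nondecreasing
in $a$ and $b$, so $p\ge c$.

\subsubsection{Total positivity}

Write $\phi\preceq\psi$ if $\psi/\phi$ is nondecreasing. A nonnegative kernel $K$
is TP$_2$ if $K(s,t)K(s',t')\ge K(s,t')K(s',t)$ whenever $s\le s'$ and $t\le t'$.
We use the following classical facts, valid for functions and for sequences
\cite{Kar,SS}.
\begin{itemize}
\item[(a)] Products of TP$_2$ kernels and positive multiplication operators are
TP$_2$. If $K$ is TP$_2$, $\phi>0$ and $\psi/\phi$ is monotone, then
$K\psi/K\phi$ and $\psi K/\phi K$ are monotone in the same direction.
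\item[(b)] Products, convolutions and tail integrals preserve log-concavity. If
$\phi$ is log-concave and $\psi$ is a density on $[0,\infty)$, then
$\phi\preceq\phi*\psi$.
\end{itemize}
The kernel $\pi_i(s)$ is TP$_2$, and by (b) so is $\gamma_i(t)$. Hence every
$k_l$ is TP$_2$.

\subsection{The attractive case $a\le b$}\label{sec:attr}

\subsubsection{Comparison of kernels}

Call a function on $[0,\infty)$ \emph{admissible} if it is positive, bounded,
log-concave and $C^1$ with bounded derivative.

\begin{LEM}\label{lem:ratio}
Let $a\le b$ and let $\phi$ be admissible.
\begin{itemize}
\item[(i)] The functions $k\phi$, $k_1\phi$ and $k(s,\cdot)$ are admissible. So
is $\phi k$, if $\phi$ is integrable.
\item[(ii)] If $\phi^+\ge0$ is bounded and $t\phi^+(t)/\phi(t)$ is nondecreasing,
then $s\,k_l\phi^+(s)/k\phi(s)$ is nondecreasing for $l=1,2$.
\end{itemize}
\end{LEM}

\begin{proof}
Put $r=1-a/b\in[0,1)$ and $\bar\gamma_m(t)=b\pi_m(bt)$. An exponential of rate
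$a$ is a geometric sum of exponentials of rate $b$, so
\begin{equation}\label{geom}
\gamma_i=(1-r)\sum_{m\ge i}r^{m-i}\bar\gamma_m .
\end{equation}
For $m\ge1$, and for any bounded positive sequence $(c_i)$,
\[
\frac{\int\pi_{m-1}\phi}{\int\pi_m\phi}=1+\frac{\int\pi_m(-\phi')}{\int\pi_m\phi},
\qquad
\Big(\log\sum_ic_i\pi_i\Big)'=\frac{\sum_ic_{i+1}\pi_i}{\sum_ic_i\pi_i}-1 .
\]
So by (a), the maps $\phi\mapsto(\int\pi_m\phi)_m$ and
$(c_i)\mapsto\sum c_i\pi_i$ preserve log-concavity. Up to scaling, each map in
(i) is a composition of these two with a geometric convolution or a geometrically
weighted tail sum, by \eqref{geom}. For $k(s,\cdot)$, start from the log-concave
sequence $\pi_i(s)$. The other requirements of admissibility are immediate. This
proves (i), and also shows that $\bar\phi_m=\int\bar\gamma_m\phi$ and
$\phi_i=\int\gamma_i\phi$ are log-concave sequences.

For (ii), let $\phi_i^+=\int\gamma_i\phi^+$ and
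$R_m=\int\bar\gamma_m(t)\,t\phi^+(t)\,dt/\bar\phi_m$. By (a), $R_m$ is
nondecreasing. From \eqref{geom} and $\bar\gamma_{m+1}=bt\bar\gamma_m/(m+1)$ we get
\[
A_i:=\frac{(i+1)\phi^+_{i+1}}{\phi_i}=b\,\E\Big[\frac{i+1}{M_i+1}R_{M_i}\Big],
\qquad\text{where }\P(M_i=m)\propto r^{m-i}\bar\phi_m\ \text{ for }m\ge i .
\]
In the likelihood ratio order, $M_{i+1}$ is larger than $M_i$. By log-concavity
of $\bar\phi$ it is smaller than $M_i+1$. The quantile coupling therefore has
$M_i\le M_{i+1}\le M_i+1$. Under it, both factors in the expectation are
nondecreasing in $i$, so $A_i$ is nondecreasing. Finally,
\[
s\,k_l\phi^+(s)=b^{-l}\sum_{i\ge1}\pi_i(s)\,i\phi^+_{i+l-1},\qquad
k\phi(s)=\sum_{i\ge0}\pi_i(s)\phi_i .
\]
The ratio $i\phi^+_{i+l-1}/\phi_i$ vanishes for $i=0$. For $i\ge1$ it equals
$A_{i-1}\phi_{i-1}/\phi_i$ if $l=1$, and $A_i\,i/(i+1)$ if $l=2$. Both are
nondecreasing, and (a) gives (ii).
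\end{proof}

By (i) and (b), the functions $g_j,G_j,V_j,f_j$ are admissible for $j\ge1$.
Log-concave densities have nondecreasing hazard rates. Together with
\eqref{rec} and (a), this gives
\begin{equation}\label{ifr}
G_j\preceq g_j,\qquad F_j\preceq f_j,\qquad w_j\preceq f_j .
\end{equation}
For $1\le i\le j$ put
\[
Q_l^{ij}=(V_ik_l)\cdots(V_{j-1}k_l),\qquad K_l^{ij}=k_lQ_l^{ij},
\]
where $Q_l^{jj}$ is the identity. We omit the superscripts when they are fixed.

\begin{LEM}\label{lem:compare}
Let $a\le b$.
\begin{itemize}
\item[(i)] For $l=1,2$ and $t>0$, the ratio $s\,(k_lQ_1)(s,t)/K_0(s,t)$ is
nondecreasing in $s$.
\item[(ii)] Let $(\mu',\mu)$ be either $(\delta_{s'},\delta_s)$ with $s'\le s$,
or $(f_{i-1}(s)\,ds,\ sf_{i-1}(s)\,ds)$ with $i\ge2$. Let $\Phi>0$ be $C^1$ with
bounded derivative, and suppose that $\Phi\preceq\mu'K_0$. Then
$\int(K_1\Phi)'\,d\mu\le0$.
\end{itemize}
\end{LEM}

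\begin{proof}
(i) If $(\phi,\phi^+)$ satisfies the hypotheses of Lemma \ref{lem:ratio}(ii),
then so does $(V_mk\phi,V_mk_1\phi^+)$ for any $m\ge1$. Hence
$s\,k_lQ_1\phi(s)/K_0\phi(s)$ is nondecreasing for every admissible $\phi$. Take
for $\phi$ a Gaussian density centred at $t$, and let its variance tend to $0$.

(ii) The function $\mu'k$ is log-concave, and $b^2\mu'k_2$ is its convolution
with a gamma density. So $\mu'k\preceq\mu'k_2\preceq\mu k_2$, by (b) and (a).
Multiplying by $V_i$ and repeating the argument gives $\mu'K_0\preceq\mu K_2$.
Thus $\mu K_2=R\Phi$ with $R\ge0$ nondecreasing. Also $\Phi(t)\to0$ as
$t\to\infty$, because $\Phi\preceq\mu'K_0$. Since every $V_m$ is nonincreasing,
\eqref{inter} gives $(K_1\Phi)'\le K_2\Phi'$. Therefore
\[
\int(K_1\Phi)'\,d\mu\le\int(\mu K_2)\Phi'=\frac12\int R\,(\Phi^2)'\le0 .
\]
The last inequality holds because $R$ is a nonnegative mixture of indicators of
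half-lines $(t,\infty)$, and $\int_t^\infty(\Phi^2)'=-\Phi(t)^2$.
\end{proof}

\subsubsection{A formula for the derivative}

Give the processes $\Pi_\nu$ a general rate $\omega$, which replaces $k(s,t)$ by
$k(\omega s,t)$ in \eqref{rec}. The mean time $\int w_n$ is then homogeneous of
degree $-1$ in $(a,b,\omega)$. So at $\omega=1$, Euler's identity gives
\begin{equation}\label{euler}
\partial_a(aW_n)=(-b\partial_b-\omega\partial_\omega)\int w_n .
\end{equation}
Let $\cD$ be either $b\partial_b$ or $-b\partial_b-\omega\partial_\omega$,
evaluated at $\omega=1$, and put $m(s,t)=\cD\,\P(\eta(s)\le t)$. Size-biasing a
gamma variable gives $b\partial_b\P(\sigma_\nu(i)\le t)=(i/b)\gamma_{i+1}(t)$.
With \eqref{inter} this shows that
\begin{equation}\label{m}
m=bs\,k_2\ \text{ if }\cD=b\partial_b,\qquad
m=-s\,\partial_sk_1\ \text{ if }\cD=-b\partial_b-\omega\partial_\omega .
\end{equation}

Fix $n$. Put $h_n=1$, $h_{j-1}=k(V_jh_j)$ and $U_j=d(d-1)G_j^{d-2}h_j$. These
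functions are admissible and nonincreasing, and $\int f_jh_j=1$. For
$2\le i\le j\le n$ define
\begin{align*}
\psi_{ij}&=\frac{G_j}{d-1}+\sum_{l=i}^{j-1}F_lK_0^{l+1,j},\\
H_{ij}(s,s')&=\int(mQ_1^{ij})(s,t)\,U_j(t)\,K_0^{ij}(s',t)\,dt .
\end{align*}
By \eqref{ifr} and (a), $\psi_{ij}\preceq g_j$.

\begin{LEM}\label{lem:deriv}
We have $-\cD\int w_n=\sum_{2\le i\le j\le n}(I_{ij}+J_{ij})$, where
\begin{align*}
I_{ij}&=\iint_{s>s'}\big[f_{i-1}(s)w_{i-1}(s')-w_{i-1}(s)f_{i-1}(s')\big]
\big[H_{ij}(s,s')-H_{ij}(s',s)\big]\,ds\,ds',\\
J_{ij}&=\int(f_{i-1}mQ_1^{ij})\,U_j\psi_{ij}.
\end{align*}
\end{LEM}

\begin{proof}
Let $\Gamma_j=-\cD G_j$. Differentiating \eqref{rec} gives
\[
\cD\int w_n=\sum_{j=1}^n\int
\big[\cD F_j+(w_{j-1}k)\cD V_j+(w_{j-1}\cD k)V_j\big]h_j .
\]
Since $\cD k=\partial_tm$ and $m(s,0)=0$, an integration by parts turns this into
\begin{equation}\label{first}
-\cD\int w_n=\sum_j\int U_j\Gamma_j\Big(\frac{G_j}{d-1}+w_{j-1}k\Big)
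+\sum_i\int(w_{i-1}m)(V_ih_i)' .
\end{equation}
As $m(0,\cdot)=0$, we have $\Gamma_1=0$. For $j\ge2$ and $i<n$, \eqref{inter} gives
\[
\Gamma_j=f_{j-1}m+(\Gamma_{j-1}V_{j-1})k_1,\qquad
(V_ih_i)'=-U_ig_i+V_ik_1(V_{i+1}h_{i+1})',
\]
and $(V_nh_n)'=-U_ng_n$. Hence
\[
\Gamma_j=\sum_{i=2}^jf_{i-1}mQ_1^{ij},\qquad
(V_ih_i)'=-\sum_{j=i}^nQ_1^{ij}(U_jg_j).
\]
Insert these in \eqref{first}. In the term with indices $(i,j)$, use
$g_j=f_{i-1}K_0^{ij}$ and $G_j/(d-1)+w_{j-1}k=\psi_{ij}+w_{i-1}K_0^{ij}$. That
term becomes
\[
J_{ij}+\iint\big[f_{i-1}(s)w_{i-1}(s')-w_{i-1}(s)f_{i-1}(s')\big]
H_{ij}(s,s')\,ds\,ds' .
\]
The bracket is antisymmetric, so the double integral equals $I_{ij}$.
\end{proof}

\subsubsection{Proof of Proposition \ref{prp:attr}}

By \eqref{ifr}, the first bracket in $I_{ij}$ is nonnegative. So
$I_{ij}\ge0$ as soon as
\begin{equation}\label{goal}
H_{ij}(s,s')\ge H_{ij}(s',s)\qquad\text{for all }s>s'.
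\end{equation}

\emph{The derivative in $b$.} Let $\cD=b\partial_b$, so that $m=bs\,k_2\ge0$.
Then $J_{ij}\ge0$, and \eqref{goal} follows from Lemma \ref{lem:compare}(i) with
$l=2$. Thus
\[
-b\,\partial_bW_n\ge\sum_{j=2}^nJ_{jj}=\sum_{j=2}^n\int(f_{j-1}m)V_jh_j\ge0 .
\]
In the transient regime each term is at least $c$, as we now check. We have
$V_j(t)\ge de^{-(d-1)at}$ and $h_j(t)\ge e^{-t}h_j(0)\ge e^{-t}$. Also
$f_{j-1}m\ge b^{-1}\gamma_2\int se^{-s}f_{j-1}(s)\,ds$. The last integral is at
least $p^2/(4da)$, because $f_{j-1}\le da$ and $\int e^{-s}f_{j-1}(s)\,ds\ge p$.

\emph{The derivative in $a$.} Let $\cD=-b\partial_b-\omega\partial_\omega$. By
\eqref{m},
\[
J_{ij}=-\int sf_{i-1}(s)\,\big(K_1(U_j\psi_{ij})\big)'(s)\,ds .
\]
This is nonnegative by Lemma \ref{lem:compare}(ii), since
$U_j\psi_{ij}\preceq g_j=f_{i-1}K_0$.

To prove \eqref{goal}, put
\[
\Phi_{s'}=U_jK_0(s',\cdot),\qquad \cH(s,s')=K_1\Phi_{s'}(s),\qquad
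\Psi(s,s')=-\partial_s\log\cH(s,s').
\]
Then $H_{ij}(s,s')=s\,\cH(s,s')\Psi(s,s')$. For $s>s'$ we have three inequalities.
\begin{itemize}
\item $s\,\cH(s,s')\ge s'\cH(s',s)$, by Lemma \ref{lem:compare}(i) with $l=1$.
\item $\Psi(s,s')\ge0$, by Lemma \ref{lem:compare}(ii) applied to $\Phi_{s'}$.
\item $\Psi(s,s')\ge\Psi(s',s')\ge\Psi(s',s)$. Indeed, $\cH$ is log-concave in
its first variable by Lemma \ref{lem:ratio}(i), and it is TP$_2$ by (a).
\end{itemize}
Together they give \eqref{goal}. By Lemma \ref{lem:deriv} and \eqref{euler},
$\partial_a(aW_n)\le0$.\qed

\subsection{The repulsive case $a\ge b$}\label{sec:rep}

Throughout this subsection the walk is transient, $\eps=a-b\ge0$, and
$x_*=\min(b,1/d)\le1/2$.

\subsubsection{Laplace transforms}

If $S$ is an independent exponential of rate $r$, then by \eqref{laplace}
\[
\E e^{-\lambda\eta(S)}=\frac a{a+\lambda}\cdot\frac{r(b+\lambda)}{br+(1+r)\lambda}.
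\]
Since $br/(1+r)<b\le a$, partial fractions show that $\eta(S)$ is a mixture of
exponentials of rates $a$ and $br/(1+r)$. Moreover $r\ge db-1$ implies
$br/(1+r)\ge b-1/d$. By induction, $g_j$ is a mixture of exponential densities
with rates in $[(b-1/d)^+,a]$. So $f_j$ is also a mixture of exponential
densities for $j\ge1$, and there is a random variable $\Lambda_j$ with
\[
V_j(t)=d\,\E e^{-\Lambda_jt},\qquad (d-1)(b-1/d)^+\le\Lambda_j\le(d-1)a .
\]

For $x\in[0,x_*]$ put $\hat\phi(x)=\int\phi(t)e^{-(1-x)t}\,dt$. For given $j$ and
$x$, define the random variables
\[
z=1+b-x+\Lambda_j,\qquad \chi=b/z .
\]
The lower bound on $\Lambda_j$ gives $z\ge\max(1,db)$, so that $\chi\in[0,x_*]$.
By \eqref{laplace}, the transform of $(\phi k)V_j$ at $x$ is
$\E[da\,\hat\phi(\chi)/(z+\eps)]$. Hence
\[
\cQ_j\Phi(x)=\frac1{\hat f_j(x)}\,
\E\Big[\frac{da}{z+\eps}\,\hat f_{j-1}(\chi)\,\Phi(\chi)\Big]
\]
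is a Markov kernel on $[0,x_*]$. Inside $\cQ_j[\,\cdot\,]$, functions are
evaluated at $\chi$ unless another argument is shown, and $z=b/\chi$. Put
$\cM_j\Phi=\cQ_j[\Phi/z]$. Define
\[
\tau_j=\frac{\hat f_j'}{\hat f_j},\qquad Y_j=\frac{\hat F_j}{\hat f_j},\qquad
y_j=\frac{\hat w_j}{\hat f_j},\qquad
\zeta^a_j=-\frac{a\partial_a\hat F_j}{\hat f_j},\qquad
\zeta^b_j=-\frac{b\partial_b\hat F_j}{\hat f_j}.
\]
All five vanish for $j=0$. By Lemma \ref{lem:rec}, $\overline W_n=y_n(0)$, and
$\hat f_j(0)$ decreases to $p$. The function $\hat f_j$ is nondecreasing and
log-convex, so $\tau_j$ is nonnegative and nondecreasing.

\begin{LEM}\label{lem:recs}
For $j\ge1$,
\begin{gather*}
y_j=Y_j+\cQ_jy_{j-1},\qquad
da\,Y_j=1+\cQ_j\Big[\Big(1+\frac{\eps\chi}b\Big)Y_{j-1}\Big],\\
\tau_j=\cQ_j\Big[\frac1{z+\eps}\Big]+\cM_j[\chi\tau_{j-1}],\qquad
\zeta^a_j=\cQ_j\Big[\frac1{z+\eps}\Big]+\cM_j\zeta^a_{j-1},\\
\zeta^b_j=\cM_j[\chi\tau_{j-1}+\zeta^b_{j-1}].
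\end{gather*}
Consequently $(1+da)^{-1}\le\tau_j\le2/(1+\eps)$ and $0\le\zeta_j^b\le\zeta_j^a$
for $j\ge1$, and $\zeta_j^b\ge c$ for $j\ge2$.
\end{LEM}

\begin{proof}
The recursion for $y_j$ is \eqref{rec}. The one for $\tau_j$ follows by
differentiating $\hat f_j=\E[da\,\hat f_{j-1}(\chi)/(z+\eps)]$, using
$\partial_xz=-1$ and $\partial_x\chi=\chi/z$. Next, $\hat f_j=1-(1-x)\hat F_j$.
So for $\lambda=z-b$,
\begin{align*}
\int G_je^{-\lambda t}\,dt
&=\frac1\lambda\Big(1-\frac a{a+\lambda}\hat f_{j-1}\Big(\frac b{b+\lambda}\Big)\Big)\\
&=\frac{\hat f_{j-1}(\chi)+(1+\eps/z)\hat F_{j-1}(\chi)}{z+\eps}.
\end{align*}
As $F_j=V_jG_j/d$, the second line gives the recursion for $Y_j$. For a
derivative $\partial$ in a parameter, $\partial F_j=V_j\,\partial G_j$.
Differentiating the first line at fixed $\lambda$, and using
$(1-\chi)/\lambda=1/z$, gives the recursions for $\zeta^a_j$ and $\zeta^b_j$.

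The bounds on $\tau_j$ follow by induction from $1+\eps\le z+\eps\le1+da$ and
$\chi/z\le1/2$. They imply the lower bound on $\zeta^b_j$. Since $2\chi\le1$,
another induction gives $\zeta^b_j+\tau_j\le\zeta^a_j$.
\end{proof}

\subsubsection{Bounds on derivatives in $x$}

Call $j\ge1$ \emph{good} if $\tau_{j-1}\le\frac43\tau_j$ on $[0,x_*]$, and
\emph{bad} otherwise. Put $\rho_j=2/3$ if $j$ is good and $\rho_j=3/2$ if $j$ is
bad.

\begin{LEM}\label{lem:step}
At most $C$ indices are bad. If $0\le\Phi'\le\Upsilon$ on $[0,x_*]$, with
$\Upsilon$ nondecreasing, then
\[
0\le(\cQ_j\Phi)'\le d\rho_j\,\cM_j[\chi\Upsilon].
\]
\end{LEM}

\begin{proof}
Since $F_j$ increases with $j$ and is at most $1$, the sums over $j$ of
$\|\hat F_j-\hat F_{j-1}\|_\infty$ and $\|\hat F_j'-\hat F_{j-1}'\|_\infty$ are at
most $2$ and $4$. Since $\hat f_j=1-(1-x)\hat F_j\ge p$, it follows that
$\sum_j\|\tau_j-\tau_{j-1}\|_\infty\le C$. Each bad index contributes at least
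$1/(3(1+da))$ to this sum, which proves the first claim.

Fix $x$. Put $t(\chi)=1/(z+\eps)+(\chi/z)\tau_{j-1}(\chi)$. This is nondecreasing
in $\chi$, and its $\cQ_j$-mean is $\tau_j(x)$. Put $\chi_0=b/(1+b-x+(d-1)a)$, a
deterministic lower bound for $\chi$. Differentiation gives
\[
(\cQ_j\Phi)'(x)=\cQ_j\Big[\frac\chi z\Phi'\Big]
+\cQ_j\big[(\Phi(\chi)-\Phi(\chi_0))(t(\chi)-\tau_j(x))\big].
\]
The second term is the covariance of two nondecreasing functions, so it is
nonnegative. Also $0\le\Phi(\chi)-\Phi(\chi_0)\le(\chi-\chi_0)\Upsilon(\chi)$. So
it suffices to show that $1+\vartheta\le d\rho_j$, where
\[
\vartheta=z\,(1-\chi_0/\chi)\,(t(\chi)-\tau_j(x))^+ .
\]
Since $\chi\tau_{j-1}\le1$, we always have $\vartheta\le zt(\chi)\le2$. This
settles the case of bad $j$.

For good $j$ we first claim that
\begin{equation}\label{harnack}
(\chi/z)\,\tau_{j-1}(\chi)\le\tfrac12\tau_{j-1}(x).
\end{equation}
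This is clear if $j=1$ or $\chi\le x$. For $j\ge2$, the function $\hat f_{j-1}$
is a mixture of the functions $r/(r+1-x)$, so $(1-x)^2\tau_{j-1}(x)$ is
nonincreasing. For $\chi>x$ the claim then follows from
\[
\frac\chi z\cdot\frac{(1-x)^2}{(1-\chi)^2}=\frac{b(1-x)^2}{(1-x+\Lambda_j)^2}
\le\frac b{(1+\Lambda_j)^2}\le\frac12,
\]
where the last step uses $\Lambda_j\ge(b-1/2)^+$.

By \eqref{harnack} and goodness, $t(\chi)-\tau_j(x)\le1/(z+\eps)-\tau_j(x)/3$. So
$\vartheta\le1$, which suffices for $d\ge3$. Let $d=2$. Then $b/\chi_0\le z+a$,
and $z+\eps\ge a+z/2$ because $z\ge2b$. Hence $1-\chi_0/\chi\le a/(z+a)$ and
\[
\tau_j(x)\ge\frac1{b/\chi_0+\eps}\ge\frac1{z+a+\eps}\ge\frac1{2(z+\eps)}.
\]
It follows that
\[
\vartheta\le\frac56\cdot\frac{az}{(z+a)(a+z/2)}\le\frac56\cdot\frac25=\frac13,
\]
since $2(z+a)(a+z/2)-5az=(z-a)^2+a^2\ge0$. Thus $1+\vartheta\le4/3=d\rho_j$.
\end{proof}

\begin{LEM}\label{lem:slope}
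For all $j$, the function $\zeta^b_j$ is nondecreasing and $0\le y_j'\le C$. For
all but at most $C$ indices $j$,
\begin{equation}\label{slope}
y_j'\le\frac89\cdot\frac{\eps}{ab}\,(1+Y_j(0))\,\zeta^b_j\qquad\text{on }[0,x_*].
\end{equation}
\end{LEM}

\begin{proof}
For $1\le l\le j$ put
\[
\zeta_{j,l}=\cM_j\cdots\cM_{j-l+1}[\chi\tau_{j-l}],\qquad
\rho_{j,l}=\rho_j\cdots\rho_{j-l+1}.
\]
Then $\zeta^b_j=\sum_l\zeta_{j,l}$ and $0\le\zeta_{j,l}\le1$. Each $\zeta_{j,l}$
is nondecreasing, by the lower bound in Lemma \ref{lem:step}. Put
\[
N_j=\frac{\eps}{ab\,\hat f_j(0)}=\frac\eps{ab}\,(1+Y_j(0)).
\]
This is nondecreasing in $j$ and at most $C$. We show by induction that
\begin{equation}\label{induct}
0\le Y_j'\le N_j\sum_l\rho_{j,l}\zeta_{j,l},\qquad
0\le y_j'\le N_j\sum_ll\rho_{j,l}\zeta_{j,l}.
\end{equation}
For $j=0$ there is nothing to prove. Differentiating $1/\hat f_j=1+(1-x)Y_j$
gives $Y_j=\tau_j/\hat f_j+(1-x)Y_j'$. Therefore
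\[
\Big(\Big(1+\frac{\eps x}b\Big)Y_{j-1}\Big)'
=\frac{\eps\,\tau_{j-1}}{b\,\hat f_{j-1}}+\frac abY_{j-1}'
\le aN_j\Big(\tau_{j-1}+\frac1b\sum_l\rho_{j-1,l}\zeta_{j-1,l}\Big).
\]
Apply Lemma \ref{lem:step} to the recursion for $Y_j$, and use $\chi/b\le1$. This
gives the first part of \eqref{induct}. Apply it next to $\cQ_jy_{j-1}$, and use
$d\chi\le1$. This gives
$0\le(\cQ_jy_{j-1})'\le N_j\sum_l(l-1)\rho_{j,l}\zeta_{j,l}$, and the second part
follows.

At most $C$ indices are bad, so $\rho_{j,l}\le C(2/3)^l$. Hence $y_j'\le C$, and
there is $l_0\le C$ such that $l\rho_{j,l}\le8/9$ for all $l>l_0$. If none of
$j,j-1,\dots,j-l_0+1$ is bad, the same bound holds for $l\le l_0$, because
$\max_{l\ge1}l(2/3)^l=8/9$. This proves \eqref{slope}.
\end{proof}

\subsubsection{Proof of Proposition \ref{prp:rep}}

Put
\[
\Delta_j=y_j(0)-y_{j-1}(0),\qquad \tilde w_j=w_j-y_j(0)f_j,\qquad
\tilde y_j=y_j-y_j(0).
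\]
Since $y_{j-1}$ is nondecreasing, the recursion for $y_j$ gives
$\Delta_j\ge Y_j(0)$.

We also have $\tilde w_jk\ge0$. Indeed, for $j\ge1$ the density $f_j$ is a
mixture of exponentials, so $f_j\preceq F_j$. Hence $f_j\preceq w_j$, by
\eqref{rec} and (a). So $\int\pi_iw_j/\int\pi_if_j$ is nondecreasing in $i$, and
it equals $y_j(0)$ for $i=0$. Thus $\int\pi_i\tilde w_j\ge0$ for every $i$.

Let $\partial$ be $a\partial_a$ or $b\partial_b$, and let $\zeta_j$ be
$\zeta^a_j$ or $\zeta^b_j$ accordingly. Put
$E_j=\partial w_j-y_j(0)\,\partial f_j$ and $D_j=\hat E_j/\hat f_j$, so that
$\partial\overline W_n=D_n(0)$. Differentiating \eqref{rec} gives
\[
E_j=(\partial F_j-\Delta_j\,\partial f_j)+(E_{j-1}k)V_j
+(\tilde w_{j-1}\,\partial k)V_j+(\tilde w_{j-1}k)\,\partial V_j .
\]
The last term is nonpositive, since $\partial V_j\le0$. We take transforms of the
other three and divide by $\hat f_j$. The first gives
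$-(1+(1-x)\Delta_j)\zeta_j$, and the second gives $\cQ_jD_{j-1}$. For the third,
differentiate \eqref{laplace} at fixed $\lambda=z-b$. The result is
\[
\cQ_j\Big[\frac{z-b}{z+\eps}\,\tilde y_{j-1}\Big]\ \text{ if }\partial=a\partial_a,
\qquad
\cQ_j\big[\chi(1-\chi)(y_{j-1}'+\tau_{j-1}\tilde y_{j-1})\big]
\ \text{ if }\partial=b\partial_b .
\]
Note that $(z-b)/(z+\eps)\le1-\chi$. Let $\ell_j$ be, in the two cases,
\[
\ell_j^a=(1-x)\tilde y_j,\qquad \ell^b_j=x(1-x)(y_j'+\tau_j\tilde y_j).
\]
We have shown that
\begin{equation}\label{final}
D_j+\ell_j\le\cQ_j[D_{j-1}+\ell_{j-1}]+\ell_j-(1+(1-x)\Delta_j)\zeta_j .
\end{equation}

By Lemma \ref{lem:slope}, $0\le\ell_j\le C$ for all $j$. Suppose now that
\eqref{slope} holds for $j$. Its right side is nondecreasing, so $\tilde y_j(x)$
is at most $x$ times that right side. Using $x\le b$ and
$(1-x)(1+Y_j(0))\le1+(1-x)\Delta_j$, we obtain
\[
\ell^a_j\le\frac89\,(1+(1-x)\Delta_j)\,\zeta^b_j,\qquad
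\ell^b_j\le\frac89\cdot\frac\eps a\,(1+x\tau_j)\,(1+(1-x)\Delta_j)\,\zeta^b_j .
\]
Since $a\ge\eps+x_*$ and $\tau_j\le2/(1+\eps)$,
\[
\frac\eps a\,(1+x\tau_j)\le1+\frac{x_*(\eps-1)}{(\eps+x_*)(1+\eps)}
\le1+\frac{(\eps-1)^+}{(2\eps+1)(1+\eps)}\le\frac{13}{12},
\]
where the last step uses $2\eps^2-9\eps+13>0$. Recall that
$\zeta^b_j\le\zeta^a_j$. In both cases, therefore,
\[
\ell_j\le\frac{26}{27}\,(1+(1-x)\Delta_j)\,\zeta_j .
\]

So the last two terms of \eqref{final} add up to at most $-\zeta_j/27\le-c$ for
all but $C$ indices $j$, and to at most $C$ for the others. The kernels $\cQ_j$
are Markov, and $D_0=\ell_0=0$. Iterating \eqref{final} gives
$\partial\overline W_n=D_n(0)\le C-cn$. This proves Proposition \ref{prp:rep} and
completes the proof of Theorem \ref{thm:mono}.\qed

\end{document}
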